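\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Ext}{\operatorname{ext}}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\title{Counting and Sampling in the Blow-up Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi embeds spanning graphs of bounded degree into systems of super-regular pairs. Efficient algorithms are known for finding one embedding, and for producing random embeddings with various useful properties. We consider the problems of counting all the embeddings and of sampling one uniformly.

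For every bounded-degree pattern and every sufficiently super-regular host, we give an FPRAS and a polynomial-time almost uniform sampler. We also show that the uniform embedding is $O(1/n)$-vertex-spread. The usual two-sided form of regularity is needed: under the one-sided form, which suffices for the blow-up lemma itself, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

An embedding of a graph $H$ into a graph $G$ is an injection $V(H)\to V(G)$ that sends edges to edges. When the two graphs have the same order, the embedding problem includes the search for perfect matchings, Hamilton cycles and clique factors. The main general tool for dense hosts is the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97}, see also~\cite{RR99}. It says that if $H$ has bounded degree, then super-regular pairs are as good as complete bipartite graphs for the purpose of embedding $H$.

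Later work has asked for more than existence. An embedding can be found in polynomial time~\cite{KSS98}. Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT19} construct a random embedding with several of the statistics one expects of a uniform one. Nenadov and Pham~\cite{NP24} and Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN25} construct random embeddings that are \emph{vertex-spread}, a property used in~\cite{PSSS22} to bound thresholds in random subgraphs. These distributions come from embedding algorithms. They are not shown to be close to uniform, and they do not determine the number of embeddings to within a constant factor.

Approximate counting of spanning subgraphs has mostly been studied one pattern at a time. There are approximation schemes for perfect matchings in dense graphs~\cite{JS89} and in bipartite graphs~\cite{JSV04}, and for Hamilton cycles in dense graphs~\cite{DFJ98}. The closest general results that we know are the following two. F\"urer and Kasiviswanathan~\cite{FK14} count copies of $H$ in a dense \emph{random} graph, provided that $H$ has an ordered bipartite decomposition of bounded width. This condition excludes large square grids and every graph containing a triangle. Barvinok and Sober\'on~\cite{BS16} allow any $H$ of maximum degree $\De$ and obtain a quasi-polynomial algorithm, but their host is a complete graph with all edge weights within $O(1/\De)$ of one.

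We solve the counting and sampling problems in the setting of the blow-up lemma, for all patterns of bounded degree. Dense random hosts are a special case, but the main difficulties come from features that random graphs do not have. Regularity allows a linear number of vertices whose degrees are wrong by a constant factor, and a spanning embedding must use every one of them. It also allows many tuples of vertices with very few common neighbors, so a partial embedding can leave some vertices with almost nowhere to go.

\section{Results}

For vertex sets $S,T$ of a graph, let $d(S,T)$ be the proportion of pairs in $S\times T$ that are adjacent. A pair $(U,U')$ is \emph{$(\ep,\de)$-super-regular} if $|d(S,T)-d(U,U')|\le\ep$ for all $S\subseteq U$ and $T\subseteq U'$ with $|S|\ge\ep|U|$ and $|T|\ge\ep|U'|$, and each vertex of either set is adjacent to at least a proportion $\de$ of the other. We allow $U=U'$.

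A \emph{blow-up instance} with parameters $(r,\De,\de,\ep,n)$ consists of a graph $H$ of maximum degree at most $\De$, a graph $G$, and partitions
\[V(H)=X_1\sqcup\dots\sqcup X_r,\qquad V(G)=V_1\sqcup\dots\sqcup V_r,\qquad \de n\le n_i:=|X_i|=|V_i|\le n,\]
such that $(V_i,V_j)$ is $(\ep,\de)$-super-regular whenever $H$ has an edge between $X_i$ and $X_j$. We call the vertices of $G$ \emph{positions}, put $N=\sum_i n_i$, and write $V(v)=V_i$ for $v\in X_i$. All bijections and embeddings are required to map $X_i$ to $V_i$.

An \emph{FPRAS} for a quantity $Z>0$ is a randomized algorithm that, given $\eta\in(0,1)$, returns $Z$ to within a factor $e^{\pm\eta}$ with probability at least $3/4$, in time polynomial in the input size and $1/\eta$. A random bijection $\pi$ is \emph{$p$-vertex-spread} if $\Pr(\pi(v_j)=x_j\text{ for all }j\le k)\le p^k$ for all $k$, all distinct $v_1,\dots,v_k$ and all $x_1,\dots,x_k$.

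\begin{thm}\label{t:main}
For all $r,\De\ge1$ and $\de>0$ there are $\ep,C,n_0>0$ such that the following hold for blow-up instances with parameters $(r,\De,\de,\ep,n)$ and $n\ge n_0$.
\begin{enumerate}[label=(\alph*)]
\item There is an FPRAS for the number of embeddings of $H$ into $G$.
\item There is an algorithm that, given $\eta\in(0,1)$, runs in time polynomial in $n$ and $1/\eta$ and whose output is within total variation distance $\eta$ of a uniformly random embedding.
\item The uniformly random embedding is $(C/n)$-vertex-spread.
\end{enumerate}
\end{thm}

The case $r=1$ covers all sufficiently quasirandom graphs of linear minimum degree. Smaller patterns can be padded with isolated vertices. The exponents in the running times may depend on $r$, $\De$ and $\de$.

The blow-up lemma of~\cite{KSS97} needs only a lower bound on densities. Call a pair \emph{lower $(\ep,\de)$-super-regular} if it satisfies the definition above with the condition on $d(S,T)$ replaced by $d(S,T)\ge\de$. This is not enough for counting.

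\begin{prop}\label{p:hard}
There is $\de>0$ such that for every $\ep>0$ the following holds. Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for the number of embeddings when the pairs are only lower $(\ep,\de)$-super-regular, even for $r=1$ and $\De=3$.
\end{prop}

We deduce these results from a statement about weighted bijections. A \emph{system} consists of $H$ and the sets $X_i,V_i$ as above, together with complex weights $\psi_v(x)$ for $v\in V(H)$ and $x\in V(v)$, and $A_{uv}(x,y)=A_{vu}(y,x)$ for $uv\in E(H)$, $x\in V(u)$ and $y\in V(v)$. Its partition function is
\[Z=\E_\pi\prod_{v}\psi_v(\pi(v))\prod_{uv\in E(H)}A_{uv}(\pi(u),\pi(v)),\]
where $\pi$ is a uniformly random bijection. If the weights are nonnegative and $Z>0$, the \emph{Gibbs distribution} picks $\pi$ with probability proportional to this product.

The cut norm $\cut{B}$ of a matrix is the maximum of $|\E_{x,y}B(x,y)f(x)g(y)|$ over complex $f,g$ bounded by one. For $K\ge1$, a system is \emph{$(K,\ep)$-regular} if
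\begin{enumerate}[label=(R\arabic*)]
\item $n/K\le n_i\le n$ for all $i$, and all weights have modulus at most $K$;
\item $\cut{A_{uv}-1}\le\ep$ for every edge $uv$, and $|\E_x\psi_v(x)-1|\le\ep$ for every vertex $v$;
\item for each $i$ the matrix $(\psi_v(x)-1)_{v\in X_i,x\in V_i}$ has cut norm at most $\ep$.
\end{enumerate}
The role of the minimum degree is played by the \emph{load} of a position $x\in V_i$, which is
\[s(x)=\E_{v\in X_i}s_v(x),\qquad\text{where}\qquad s_v(x)=\psi_v(x)\prod_{u\in N_H(v)}\E_{y\in V(u)}\bigl[A_{vu}(x,y)\psi_u(y)\bigr].\]

Implied constants in $O(\cdot)$ depend only on $r,\De,\de,K$. We write $o(1)$ for a quantity that is smaller in modulus than any prescribed constant, uniformly over instances, once $\ep$ is small enough and $n$ is large enough in terms of $\ep$.

\begin{lem}\label{l:key}
For all $r,\De,K$ there are $\ep_0,n_0>0$ and $C\ge1$ such that the following hold for $(K,\ep)$-regular systems with nonnegative rational weights, where $\ep\le\ep_0$ and $n\ge n_0$. We have $Z\le e^{o(n)}$. If every load is at least $1/K$, then
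\begin{enumerate}[label=(\alph*)]
\item $Z>0$, and $Z=e^{o(n)}$;
\item the Gibbs distribution is $(C/n)$-vertex-spread;
\item there is an FPRAS for $Z$.
\end{enumerate}
\end{lem}

\section{Technical overview}\label{s:overview}

We approximate $\log Z$ by a truncated power series, as in Barvinok's method~\cite{Bar16}. The first tool is the cluster expansion. A \emph{polymer} is a nonempty set $S\subseteq V(H)$ that induces a connected subgraph. Each vertex lies in at most $(e\De)^k$ polymers of size $k$. Given complex weights $p_S$, let $\Xi$ be the sum of $\prod_S p_S$ over all families of pairwise disjoint polymers. Write the Taylor series of $\log\Xi$ as $\sum_\Gamma b_\Gamma p^\Gamma$, where $\Gamma$ runs over multisets of polymers, and let $|\Gamma|$ be the sum of the sizes of the members of $\Gamma$. The linear part of this series is $\sum_Sp_S$.

\begin{thm}[{Koteck\'y and Preiss~\cite{KP86}, see also~\cite[Theorem 5.4]{FV17}}]\label{t:kp}
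If $\sum_{S\ni v}|p_S|e^{2|S|}\le1$ for every vertex $v$, then the series converges to a logarithm of $\Xi$, and
\[\sum_\Gamma|b_\Gamma p^\Gamma|e^{|\Gamma|}\le\sum_S|p_S|e^{2|S|}.\]
\end{thm}

There are at most $Ne^{O(M)}$ nonzero coefficients $b_\Gamma$ with $|\Gamma|\le M$, each of modulus $e^{O(M)}$, and they can be listed in time $N^{O(1)}e^{O(M)}$~\cite{HPR20,JKP20}.

To see how this helps, suppose first that the vertices of $H$ receive independent uniform positions $x_v\in V(v)$. Define $g_{\{v\}}=\psi_v(x_v)-1$ and, for larger polymers,
\[g_S=\prod_{v\in S}\psi_v(x_v)\sum_F\prod_{uv\in F}\bigl(A_{uv}(x_u,x_v)-1\bigr),\]
where $F$ runs over the edge sets of connected spanning subgraphs of $H[S]$. Expanding each $A_{uv}$ as $1+(A_{uv}-1)$, and then $\psi_v$ as $1+g_{\{v\}}$ at the vertices left uncovered, gives
\begin{equation}\label{e:expand}
\prod_v\psi_v(x_v)\prod_{uv}A_{uv}(x_u,x_v)=\sum_{\text{disjoint families}}\ \prod_Sg_S.
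\end{equation}
With independent positions the expectation factors over polymers. The cut norm condition makes each $\E g_S$ very small, so Theorem~\ref{t:kp} applies. This counts homomorphisms. For a bijection, however, every polymer interacts with every other one, and the interaction cannot be estimated in absolute value because $g_S$ is small only through cancellation.

\subsection{Enforcing injectivity}

Let $V=\bigcup_iV_i$. For $z\in\mathbb C^V$ put
\[p_S(z)=\E\Bigl[g_S\prod_{v\in S}z_{x_v}\Bigr],\]
again with independent positions, and let $\Xi(z)$ be the resulting polymer partition function. It is a polynomial of degree at most $n_i$ in the variables indexed by $V_i$. We remove the terms with a repeated position by evaluating $\Xi$ at a random point, a device familiar from estimators for the permanent~\cite{GG81}.

Let $\zeta_x$, for $x\in V$, be independent copies of $2e^{\mathrm i\vartheta}-1$, where $\vartheta$ has density $(1+\cos\vartheta)/2\pi$ on $[0,2\pi]$. Then $|\zeta_x|\le3$, $\E(1+\zeta_x)=1$, and $\E(1+\zeta_x)^k=0$ for $k\ge2$. Hence $\E e^{t\zeta_x}=(1+t)e^{-t}$, and the cumulants of $\zeta_x$ are
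\begin{equation}\label{e:cum}
\kappa_1=0,\qquad\kappa_k=(-1)^{k-1}(k-1)!\quad(k\ge2).
\end{equation}
Independently, let $\xi_1,\dots,\xi_r$ be independent variables such that $n_i/\xi_i$ is a sum of $n_i+1$ independent standard exponentials. Then $\E\xi_i^k=n_i^k(n_i-k)!/n_i!$ for $0\le k\le n_i$. We view $\xi$ as the vector in $\mathbb C^V$ equal to $\xi_i$ on $V_i$, and multiply vectors coordinatewise. In $\Xi(\xi(1+\zeta))$, averaging over $\zeta$ keeps exactly the injective placements of each family of polymers. Averaging over $\xi$ then gives each placement its probability under a uniform bijection. By~\eqref{e:expand},
\begin{equation}\label{e:rep}
Z=\E_\xi\Phi_\xi(1),\qquad\text{where}\qquad\Phi_\xi(t)=\E_\zeta\,\Xi\bigl(\xi(1+t\zeta)\bigr).
\end{equation}

The Taylor coefficients of $\log\Phi_\xi$ are sums over connected diagrams. Every diagram has many leaves, many long paths, or many cycles. Leaves are small once we rescale the weights to make all loads close to one, paths are small by regularity, and each cycle costs a factor $N$. This controls the coefficients up to a small linear order, which turns out to be enough to show that $\Phi_\xi$ has no zeros near the unit disc.

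The sampler follows the order of the random greedy algorithm of~\cite{KSS97}: vertices that are running out of room are embedded at once, and an independent set is saved for the end. We replace the greedy choices by approximately correct conditional probabilities, which we obtain from Lemma~\ref{l:key} in the manner of~\cite{JVV86}.

\subsection{Organization}

Section~\ref{s:embed} derives Theorem~\ref{t:main} and Proposition~\ref{p:hard} from Lemma~\ref{l:key}. Section~\ref{s:weighted} contains the proof of that lemma, and Section~\ref{s:rem} discusses some open questions.

\section{Counting and sampling embeddings}\label{s:embed}

Fix a blow-up instance. For an edge $uv$ of $H$ let $d_{uv}=d(V(u),V(v))\ge\de$, and set
\[A_{uv}(x,y)=\mathbf 1[xy\in E(G)]/d_{uv},\qquad\psi_v=1.\]
Splitting each complex test function into four nonnegative parts gives $\cut{A_{uv}-1}\le16\ep/\de$. The degree condition shows that all loads are at least $\de^\De$. The number of embeddings is $Z\prod_in_i!\prod_{uv}d_{uv}$, and the Gibbs distribution is the uniform distribution $\mu$ on embeddings. Parts (a) and (c) of Theorem~\ref{t:main} therefore follow from Lemma~\ref{l:key} with $K=\de^{-\De}$.

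For part (b) we need to know that a partly revealed sample from $\mu$ leaves a regular system. We use the standard counting lemma in the following form. Consider the expectation of a product of factors $A_{uv}$ over the edges of a simple graph of bounded size, with some positions fixed and the others independent and uniform. If neither end of an edge is fixed, its factor can be replaced by one at a cost of $O(\ep)$. This follows by conditioning on all the other positions.

\begin{lem}\label{l:conc}
Fix $\alpha,\Lambda>0$, and let $Y$ be a set of at most $r\De+1$ positions. Suppose that a real function $f$ of a bijection $\pi$ depends only on the sets $N_G(\pi(v))\cap Y$ for $v\in V(H)$, and changes by at most $\Lambda$ when two images in a class are exchanged. Let $\bar f$ be its mean over all bijections. If $\ep$ is small and $n$ is large, then $\mu(|f-\bar f|>\alpha n)\le e^{-cn}$, where $c=c(\alpha,\Lambda,r)>0$.
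\end{lem}

\begin{proof}
Split each $V_i$ into cells according to adjacency to $Y$, and condition a uniform bijection on the cell of every image. We claim that the conditional expectation of $\prod A_{uv}$ is at most $e^{o(n)}$. Given a constant $\sigma>0$, discard the cells with fewer than $\sigma n$ positions and the vertices sent to them. The discarded edge factors have product at most $\de^{-O(\sigma n)}$. What remains is a $(\max\{1/\sigma,1/\de\},O(\ep/\sigma^2))$-regular system whose classes are the other cells. The first assertion of Lemma~\ref{l:key} bounds its partition function by $e^{o(n)}$. As $\sigma$ is arbitrary, the claim follows.

Since $Z=e^{o(n)}$, an event determined by the cells of the images is at most $e^{o(n)}$ times as likely under $\mu$ as under a uniform bijection. For a uniform bijection, Azuma's inequality bounds the probability of the stated deviation by $2e^{-c'n}$ with $c'=c'(\alpha,\Lambda,r)>0$.
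\end{proof}

Let $\phi$ be an embedding of $H[D]$ for some $D\subseteq V(H)$, and let $\Ext(\phi)$ be the number of embeddings of $H$ that extend it. For $v\notin D$ and $x\in V(v)$ put
\[a_v^D(x)=\prod_{u\in N_H(v)\cap D}A_{uv}(\phi(u),x).\]
We call $v$ \emph{endangered} if $\E_{x\in V(v)}a_v^D(x)<1/2$. The \emph{residual system} of $\phi$ has graph $H-D$, classes $X_i\setminus D$ and $V_i\setminus\phi(D)$, the restricted edge weights, and vertex weights $\psi_v=a_v^D/m_v$. Here $m_v$ is the mean of $a_v^D$ over $V(v)\setminus\phi(D)$. The number $\Ext(\phi)$ is an explicit multiple of the residual partition function.

Let $b=\de/(2r(\De+1))$ and $K'=\max\{2/b,\,3\de^{-\De(\De+2)}\}$. Take $\ep_0$ and $C$ from Lemma~\ref{l:key} for $K'$. We call $\phi$ \emph{good} if all $m_v$ are positive, the residual system satisfies (R1) with $K'$, its loads are at least $1/K'$, and in each of its classes
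\begin{equation}\label{e:box}
\E_{x,y}\Bigl(\E_v(\psi_v(x)-1)(\psi_v(y)-1)\Bigr)^2\le\ep_0^4.
\end{equation}
These conditions can be checked in polynomial time. Two applications of Cauchy--Schwarz show that~\eqref{e:box} implies (R3) with $\ep_0$, and (R2) is inherited when $\ep$ is small. Thus Lemma~\ref{l:key} applies to the residual system of every good $\phi$.

Greedily choose an independent set $X^*$ of $H$ with at least $bn$ vertices in each class, and order $V(H)$ with $X^*$ last. A \emph{round} embeds the first unembedded vertex and then, for as long as there is an endangered vertex, embeds the first such vertex. We start new rounds until every vertex outside $X^*$ is embedded. If the images are read from an embedding $\pi$, the ends of the rounds give restrictions $\emptyset=\phi_0,\phi_1,\dots,\phi_q$ of $\pi$, which we call the \emph{run} of $\pi$.

\begin{lem}\label{l:run}
There is $c>0$ such that the following holds for small $\ep$, large $n$ and every integer $k\ge1$. With probability at least $1-e^{-cn}-N2^{-k}$, every member of the run of $\pi\sim\mu$ is good and every round embeds at most $k$ vertices.
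\end{lem}

\begin{proof}
Let $\alpha>0$ be small in terms of $\ep_0$ and the fixed constants, and take $\ep$ small in terms of $\alpha$.

Call $v$ \emph{bad} if $\E_x\prod_{u\in J}A_{uv}(\pi(u),x)<1/2$ for some $J\subseteq N_H(v)$. For independent uniform images, the counting lemma shows that this average has first and second moments $1+o(1)$. So only a proportion $o(1)$ of the placements of $N_H(v)$ make $v$ bad. Any $j$ vertices include at least $j/(\De^2+1)$ with pairwise disjoint neighborhoods. By Theorem~\ref{t:main}(c), the probability that $j$ given vertices are all bad is therefore at most $p^j$, where $p=o(1)$.

No vertex is endangered at the start of a round. Hence the set embedded during the round is connected at all times, and all its members except the first are bad. Some round embeds more than $k$ vertices with probability at most $N(e\De)^{k+1}p^k\le N2^{-k}$. Also, there are more than $\alpha n$ bad vertices with probability at most $2^Np^{\alpha n}\le e^{-n}$. We may thus assume that the domain $D$ of each $\phi_j$ consists of an initial segment $T$ of the order, disjoint from $X^*$, and at most $\alpha n$ further vertices.

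For each initial segment $T$ disjoint from $X^*$ and each $i$, define $a_v^T$ from $\pi|_T$ and consider the sums over $v\in X_i\setminus T$ of the following quantities:
\begin{enumerate}[label=(\roman*)]
\item the indicator that $\pi(v)$ is adjacent to all of $Y$, for a fixed set $Y$ of at most $\De$ positions;
\item $(a_v^T(x)-1)(a_v^T(y)-1)$, for fixed $x,y\in V_i$;
\item $a_v^T(x)\prod_{u\in N_H(v)\setminus T}A_{vu}(x,y_{vu})a_u^T(y_{vu})$, for fixed $x\in V_i$ and a fixed array of positions $y^{j,l}\in V_j$ with $j\le r$ and $l\le\De$, where $y_{vu}=y^{j,l}$ if $u\in X_j$ is the $l$th neighbor of $v$.
\end{enumerate}
There are polynomially many such sums, and Lemma~\ref{l:conc} applies to each. Their means change by $O(1)$ if the uniform bijection is replaced by independent positions. Outside an event of exponentially small probability, each sum is therefore within $2\alpha n$ of its mean under independent positions. We assume this and check that $\phi_j$ is good.

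The residual classes have size at least $bn/2$. By (i), the common neighborhood of any $\De$ or fewer positions has the same density in $V_i\setminus\pi(D)$ as in $V_i$, up to $O(\alpha)$. Since no vertex is endangered, $1/3\le m_v\le\de^{-\De}$ for all $v\notin D$. This proves (R1). Note also that $a_v^D=a_v^T$ for all but $O(\alpha n)$ vertices $v$.

Let $Q(x,y)$ be the average of (ii) over $v$. The cut norm bound gives $\E_x|\E_wA_{uv}(w,x)-1|=O(\ep)$ and $\E_{x,y}|\E_wA_{uv}(w,x)A_{uv}(w,y)-1|=O(\ep)$. Expanding (ii), we obtain $\E_{x,y\in V_i}|Q(x,y)|=O(\alpha)$. As $\E_{x,y}Q(x,y)=\E_v(\E_xa_v^T(x)-1)^2$, it follows that $\E_v|m_v-1|=O(\sqrt\alpha)$. Thus replacing $\psi_v$ by $a_v^T$ changes the left side of~\eqref{e:box} by $O(\sqrt\alpha)$, and after the replacement it is $O(\alpha)$. This proves~\eqref{e:box}.

Finally, consider the residual load of $x$. We bound each $m_u$ by $\de^{-\De}$, use (i) to replace averages over unused positions by averages over whole classes, and replace $D$ by $T$. This shows that the load is at least
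\[\de^{\De(\De+1)}\,\E_{v\in X_i\setminus T}\Bigl[a_v^T(x)\prod_{u\in N_H(v)\setminus T}\E_{y\in V(u)}A_{vu}(x,y)a_u^T(y)\Bigr]-O(\alpha).\]
The expectation over $v$ is the average of (iii) over $v$ and over all arrays. Up to $O(\alpha)$, we may therefore evaluate it with independent positions for the vertices of $T$. The counting lemma then removes all the edges not containing $v$, leaving $\prod_{u\in N_H(v)}\E_yA_{vu}(x,y)\ge\de^\De$. So the load is at least $\de^{\De(\De+2)}-O(\alpha)\ge1/K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
A uniform bijection is an embedding with probability $e^{-O(n)}$. If $\eta<4e^{-cn}$, plain rejection sampling is therefore fast enough. Otherwise put $k=\lceil\log_2(4N/\eta)\rceil$ and $\eta'=\eta/(40N)$.

The first time that we need $\Ext(\phi)$ for a good $\phi$, we compute an estimate $E(\phi)$ to within a factor $e^{\pm\eta'}$ by Lemma~\ref{l:key}(c). We need polynomially many estimates, and by taking medians we make the probability that any of them fails at most $\eta/8$. At this cost in total variation, we may analyze the algorithm with all estimates fixed and accurate.

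Start from the empty embedding, which is good. From a good $\phi$, a \emph{trial} performs one round as follows. To embed $v$, choose each position of $V(v)$ with probability $1/n$, and reject with the remaining probability. Reject also if the map ceases to be an embedding, if more than $k$ vertices are needed, or if the resulting map $\phi'$ is not good. Otherwise, if $j$ vertices were added, accept $\phi'$ with probability
\[\frac{n^jE(\phi')}{2C^kE(\phi)}.\]
This is at most one, since $\Ext(\phi')/\Ext(\phi)\le(C/n)^j$ by Lemma~\ref{l:key}(b). We run up to $R=\lceil2C^k\log(1/\eta')\rceil$ trials and move to the first accepted map, reporting failure if there is none. Note that $R$ is polynomial in $n/\eta$.

One trial accepts a given eligible $\phi'$ with probability $E(\phi')/(2C^kE(\phi))$. Distinct outcomes of a round have disjoint sets of extensions, so the total acceptance probability $a$ is at most $a_0=e^{2\eta'}/(2C^k)$. Since $\sum_{l<R}(1-a)^l\ge(1-\eta')/a_0$, we move to $\phi'$ with probability at least
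\[e^{-4\eta'}(1-\eta')\frac{\Ext(\phi')}{\Ext(\phi)}\ge(1-5\eta')\frac{\Ext(\phi')}{\Ext(\phi)}.\]
These ratios telescope. Each run with the properties in Lemma~\ref{l:run} is thus produced with at least $1-\eta/8$ times its probability under $\mu$, and such runs have total probability at least $1-\eta/2$ under $\mu$.

After the last round the unembedded vertices are independent. The extensions are then the perfect matchings of a bipartite graph. By~\cite{JSV04}, a perfect matching of any bipartite graph that has one can be sampled in polynomial time to within total variation distance $\eta/8$ of uniform. The errors sum to less than $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hard}]
For a cubic graph $F$ on $m$ vertices, let $u(F)$ be the least number of edges left uncut by a bipartition. Maximum cut is APX-hard on cubic graphs~\cite{AK00}, so for some $c>0$ it is NP-hard to find $u(F)$ to within $cm$. Let $H$ consist of two copies of $F$. The least number of uncut edges over balanced bipartitions of $H$ is $2u(F)$.

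Form $G$ from two independent random graphs $G(m,p)$, where $p=2\de<1$, by adding all edges between them. With high probability $(V(G),V(G))$ is lower $(\ep,\de)$-super-regular. Prescribing which half of $V(H)$ goes to each random graph gives a blow-up instance with two classes whose regularity parameter tends to zero. By Lemma~\ref{l:key}(a) it has $(m!)^2p^{j}e^{o(m)}$ embeddings, where $j$ is the number of uncut edges. Summing over at most $4^m$ bipartitions, the total number of embeddings divided by $(m!)^2p^{2u(F)}$ lies between $2^{-m}$ and $8^m$ for large $m$. If $p$ is small in terms of $c$, a constant-factor approximation determines $u(F)$ to within $cm$.
\end{proof}

\section{Weighted bijections}\label{s:weighted}

We now prove Lemma~\ref{l:key}. Until the final proof, the system is $(K,\ep)$-regular and may have complex weights. For $h\in\mathbb C^V$ write $\|h\|_1=\sum_i\E_{x\in V_i}|h_x|$. Let $W(z)$ be the cluster expansion of $\log\Xi(z)$, and let $W_M$ be its truncation to terms with $|\Gamma|\le M$.

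\begin{lem}\label{l:poly}
There are a constant $\rho\in(0,1)$ and a positive $\om=\om(\ep)=o(1)$ such that the following hold for small $\ep$.
\begin{enumerate}[label=(\alph*)]
\item If $\|z-1\|_1\le\rho$ then $W(z)$ converges, $|W(z)|\le N$, and $|W(z)-W_M(z)|\le Ne^{-M}$.
\item If $\|z\|_\infty\le14$ then $|\Xi(z)|\le e^{\om n}$. If also $\|z-1\|_1\le\rho$ then $|W(z)|\le\om n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|S|=k\ge2$ and let $F$ occur in $g_S$. Since $F$ has at least $k/2$ edges, it has an induced matching of size at least $k/(4\De^2)$. Suppose that the positions of a set $J\subseteq S$ are fixed. Discard the matching edges that meet $J$, and condition on all positions outside the remaining matching. The expectation then factors over the matching edges, and (R2) supplies a factor $\ep$ for each. With $C_0=K(2K+2)^\De$ and functions $|f_v|\le1$, we obtain
\[\Bigl|\E\Bigl[g_S\prod_{v\in S\setminus J}f_v(x_v)\Bigm|x_J\Bigr]\Bigr|\le C_0^k\,\ep^{\max\{0,\,k/(4\De^2)-|J|\}}.\]

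If $z=1+h$ with $\|h\|_1\le\rho$ and $\ep\le\rho$, expand $\prod_v(1+h_{x_v})$ over subsets $J$. This gives $|p_S(z)|\le(2C_0\rho^{1/(4\De^2)})^k$. The same bound holds for $k=1$, where $|p_S(z)|\le\ep+(K+1)\rho$. For a small constant $\rho$, Theorem~\ref{t:kp} applies and gives (a).

If $\|z\|_\infty\le14$, then $|p_S(z)|\le(14C_0\ep^{1/(4\De^2)})^k$ for $k\ge2$, while (R3) gives $\sum_v|p_{\{v\}}(z)|\le14\ep N$. Hence $\sum_S|p_S(z)|e^{2|S|}\le\om n$ for a suitable $\om$. Part (b) follows from $|\Xi|\le\prod_S(1+|p_S|)$ and Theorem~\ref{t:kp}.
\end{proof}

Put $\theta=\om^{1/3}$ and $I=[1-\theta,1+\theta]^r$.

\begin{lem}\label{l:tail}
For small $\ep$ and large $n$ we have $|Z|\le2^re^{\om n}$ and $\E\bigl[\mathbf 1_{\xi\notin I}|\Phi_\xi(1)|\bigr]\le e^{-30\om n}$.
\end{lem}

\begin{proof}
The polynomial $\Phi_\xi(1)$ has degree at most $n_i$ in $\xi_i$, and its modulus is at most $e^{\om n}$ when all $|\xi_i|\le3$. The maximum principle, applied to the reversed polynomial in each variable, gives
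\[|\Phi_\xi(1)|\le e^{\om n}\prod_i\max\{1,|\xi_i|/3\}^{n_i}.\]
Now $\E(\xi_i/3)^{n_i}=n_i^{n_i}/(3^{n_i}n_i!)\le(e/3)^{n_i}$, which with~\eqref{e:rep} proves the first bound. The second quantity is at most
\[2^re^{\om n}\sum_i\bigl(\Pr(|\xi_i-1|>\theta)+(e/3)^{n_i}\bigr)\le e^{\om n-\Omega(\theta^2n)},\]
by the Chernoff bound for sums of exponentials. This suffices because $\om=o(\theta^2)$.
\end{proof}

Call the system \emph{balanced} if $|s(x)-1|\le\ep$ for every $x$. In the next two lemmas we assume this, and fix $\xi\in\mathbb C^r$ with all $|\xi_i-1|\le2\theta$. The function $f(h)=W(\xi(1+h))$ is analytic for $\|h\|_1\le\rho/4$. Define kernels on $V^k$ by
\[w_k(x_1,\dots,x_k)=N^{k-1}\,\partial_{x_1}\cdots\partial_{x_k}f(0).\]

\begin{lem}\label{l:kernel}
There is a constant $C_1\ge1$ such that $|w_k|\le k!\,C_1^k$ for all $k\ge0$, and replacing $W$ by $W_M$ changes $w_k$ by at most $e^{-M}k!\,C_1^k$. Moreover $\|w_1\|_\infty=o(1)$ and $\cut{w_2}=o(1)$.
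\end{lem}

\begin{proof}
The case $k=0$ is Lemma~\ref{l:poly}(a). For $k\ge1$, let $\mathbf e_x$ denote a coordinate vector and apply Cauchy's estimate to $f(\sum_j\tau_j\mathbf e_{x_j})$ on the polydisc $|\tau_j|\le\rho n/(4Kk)$. This gives the first two bounds with $C_1=4eKr/\rho$. Next let $h,h'$ be bounded by one, and apply Cauchy's estimate to $f(\tau h+\tau'h')$ on $|\tau|,|\tau'|\le\rho/(8r)$. Lemma~\ref{l:poly}(b) gives $\cut{w_2}=O(\om)$.

For $x\in V_i$ we have $w_1(x)=\xi_i(\partial_xW)(\xi)$. Cauchy's estimate shows that $\partial_xW=O(1)$ on $\|z-1\|_1\le\rho/2$, and hence that $(\partial_xW)(\xi)=(\partial_xW)(1)+O(\theta)$. Fix $M>\De$. Replacing $W$ by $W_M$ changes $(\partial_xW)(1)$ by $O(e^{-M})$. The sum $W_M$ has $O_M(n)$ terms, and each polymer in it satisfies $p_S(1)=o(1)$ and
\[\partial_xp_S(1)=\frac1{n_i}\sum_{v\in S\cap X_i}\E[g_S\mid x_v=x]=O_M(1/n).\]
So the terms with two or more polymers contribute $o(1)$. In $\E[g_S\mid x_v=x]$, any $F$ with an edge not containing $v$ contributes $o(1)$, by (R2). For a given $v$, there remain the singleton $\{v\}$ and the stars centered at $v$. Their total is
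\[\psi_v(x)\prod_{u\in N_H(v)}\Bigl(1+\E_y\bigl[(A_{vu}(x,y)-1)\psi_u(y)\bigr]\Bigr)-1=s_v(x)-1+O(\ep).\]
Averaging over $v\in X_i$ gives $w_1(x)=s(x)-1+o(1)+O(e^{-M})$. The system is balanced and $M$ is arbitrary, so $w_1(x)=o(1)$ uniformly in $x$.
\end{proof}

\begin{lem}\label{l:zero}
For small $\ep$ and large $n$, the polynomial $\Phi_\xi$ has no zeros in $|t|\le3/2$. The branch of its logarithm with value $f(0)$ at zero satisfies $|\log\Phi_\xi(t)|\le21\om n$ for $|t|\le5/4$.
\end{lem}

\begin{proof}
For small $|t|$ we have $\Phi_\xi(t)=\E e^{f(t\zeta)}$. Write $\log\Phi_\xi(t)=f(0)+\sum_{L\ge1}c_Lt^L$. The $L$th derivative of $e^{f(t\zeta)-f(0)}$ at zero is
\[\sum_P\sum_{x\in V^L}\prod_{j=1}^L\zeta_{x_j}\prod_{B\in P}N^{1-|B|}w_{|B|}(x_B),\]
where $P$ runs over the set partitions of $[L]$. By the moment--cumulant formula, $\E\prod_j\zeta_{x_j}$ is the sum of $\prod_{B\in Q}\kappa_{|B|}$ over the partitions $Q$ on whose blocks $x$ is constant. (Related expansions over partitions are used to count transversals of quasirandom Latin squares in~\cite{EMM23}.)

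We view $(P,Q)$ as a \emph{diagram}: a bipartite multigraph whose vertices are the blocks of $P$ and of $Q$, in which edge $j$ joins the two blocks containing $j$. The sums above factor over components, so the exponential formula gives
\begin{equation}\label{e:coef}
c_L=\frac1{L!}\sum_{(P,Q)\text{ connected}}N^{1-\ell}\,T(P,Q)\prod_{B\in Q}\kappa_{|B|},\qquad T(P,Q)=\E\prod_{B\in P}w_{|B|}(x_B).
\end{equation}
Here $\ell=L-|P|-|Q|+1$ is the cycle rank, and in $T(P,Q)$ each block of $Q$ receives an independent uniform position in $V$. By~\eqref{e:cum} we may assume that no block of $Q$ is a leaf.

Let $\beta=o(1)$ bound both $\|w_1\|_\infty$ and $\cut{w_2}$. We always have $|T(P,Q)|\le C_1^L\prod_{B\in P}|B|!$, and we claim that
\begin{equation}\label{e:small}
|T(P,Q)|\le\beta^{L/100}C_1^L\prod_{B\in P}|B|!\qquad\text{if }\ell\le L/100.
\end{equation}
Let $a$ be the number of leaves. Each leaf gives a factor $\beta$, so we may assume $a\le L/100$. The sum of $\deg-2$ over all vertices is $2\ell-2$. Hence at most $4a+6\ell\le L/10$ edges meet a vertex of degree other than two. Unless the diagram is a cycle, deleting these vertices leaves at most $L/20$ paths, with at least $9L/10$ edges in total. A path with $j$ edges contains at least $(j-4)/6$ disjoint paths on six vertices. We therefore find at least $L/10$ disjoint paths on five vertices, all of degree two in the diagram, that begin and end in $P$. The same holds for a cycle, since then $L\ge100$. Condition on all positions except those of the two $Q$-vertices of each such path. The expectation factors over the paths, and each factor is at most $\beta\|w_2\|_\infty^2$. This proves~\eqref{e:small}.

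Next we count diagrams. The product of $(|B|-1)!$ over the blocks of $P$ and of $Q$ is the number of ways to put a cyclic order on the edges at every vertex. Given such orders, take the lexicographically first spanning tree and walk around it, starting at the $P$-end of edge $1$. At each of $2L$ steps, record whether we descend a tree edge, ascend one, or pass an end of a non-tree edge. Record also the pairing of the $2\ell$ ends of non-tree edges, and the edge labels in order of appearance. This encodes the connected diagrams of rank $\ell$, with their cyclic orders, injectively in a set of size
\begin{equation}\label{e:code}
9^L\,(2\ell-1)!!\,L!\le9^L(2\ell)^\ell L!,
\end{equation}
where the factors involving $\ell$ are one if $\ell=0$.

Let $C_2=36C_1$ and $\gamma=C_2^{-100}/4$. These constants do not depend on $\ep$. Using $|B|!\le2^{|B|}(|B|-1)!$ and $\ell\le L$, we deduce from~\eqref{e:coef}--\eqref{e:code} that
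\[\sum_{1\le L\le\gamma N}2^L|c_L|\le2N\sum_{L\ge1}(C_2\beta^{1/100})^L+\sum_{\ell\ge1}100\ell\,C_2^{100\ell}\cdot2\ell(2\gamma)^{\ell-1}=o(n).\]
The second sum covers the terms with $L<100\ell$, and it is $O(1)$.

Put $q(t)=f(0)+\sum_{1\le L\le\gamma N}c_Lt^L$. On $|t|\le2$ we have $|q(t)|=o(n)$, and $|\Phi_\xi(t)|\le e^{\om n}$ by Lemma~\ref{l:poly}(b). The entire function $\Phi_\xi e^{-q}-1$ vanishes to order greater than $\gamma N$ at zero. By the Schwarz lemma its modulus on $|t|\le3/2$ is at most $e^{o(n)}(3/4)^{\gamma N}<1$, so $\Phi_\xi$ has no zeros there. Finally, $\operatorname{Re}\log\Phi_\xi\le\om n$ on this disc and $|f(0)|\le\om n$. The Borel--Carath\'eodory inequality gives $|\log\Phi_\xi(t)|\le10\om n+11\om n$ for $|t|\le5/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
The upper bound on $Z$ is in Lemma~\ref{l:tail}. Suppose now that the weights are nonnegative and all loads are at least $1/K$.

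We first reduce to the balanced case. By (R2), $\E_x|\E_yA_{vu}(x,y)\psi_u(y)-1|=O(\ep)$ for every edge, so $\E_x|s_v(x)-\psi_v(x)|=O(\ep)$. With (R3) this gives $\|s-1\|_1=O(\ep)$. The function $\lambda=1/s$ is bounded above and below by positive constants, and $\|\lambda-1\|_1=O(\ep)$. Replace each $\psi_v$ by $\lambda\psi_v$. The new system is $(K^2,O(\ep))$-regular. Each inner average in the definition of $s_v(x)$ changes by $O(\ep)$, uniformly in $x$, so every new load is $1+O(\ep)$. The weight of every bijection is multiplied by the same known factor $\prod_x\lambda(x)=e^{O(\ep n)}$. After renaming constants, we may assume that the system is balanced.

\medskip\noindent\emph{Part (a).}
For $\xi\in I$ the polynomial $\Phi_\xi$ is real and positive at zero. Lemma~\ref{l:zero} gives $\Phi_\xi(1)\ge e^{-21\om n}$. By~\eqref{e:rep} and Lemma~\ref{l:tail}, we have $Z\ge e^{-22\om n}$ for large $n$, and
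\begin{equation}\label{e:box2}
\bigl|\E[\mathbf 1_{\xi\in I}\Phi_\xi(1)]-Z\bigr|\le e^{-8\om n}Z.
\end{equation}

For the remaining parts, fix a constant $\ep_1>0$ so small that the preceding results hold for balanced $(2K,\ep_1)$-regular systems, and take $\ep\le\ep_1/2$. From now on $\om$, $\theta$ and $I$ are those belonging to $(2K,\ep_1)$, so they are constants.

\medskip\noindent\emph{Part (b).}
Let $\mathcal E$ be the event that $\pi(v_j)=x_j$ for $j\le k$, and let $\Pr$ refer to the Gibbs distribution. The event has probability at most $(eK/n)^k$ under a uniform bijection, and the Gibbs distribution has density at most $e^{O(n)}$. This proves (b) if $k>n/(4K)$, so suppose that $1\le k\le n/(4K)$.

Define a relaxed system by raising to $K$ every weight $\psi_v(x)$ or $A_{uv}(x,y)$ that involves one of the vertices $v_j$ or one of the positions $x_j$. Let $Z'$ be its partition function. Given $\pi\in\mathcal E$, choose distinct vertices $u_j\notin\{v_1,\dots,v_k\}$, with $u_j$ in the class of $v_j$, and exchange the images of $u_j$ and $v_j$ for each $j$. There are at least $(n/2K)^k$ choices. Every factor at a moved vertex now equals $K$, so the relaxed weight of the new bijection is at least the original weight of $\pi$. The new bijection determines the $u_j$ and $\pi$. Therefore
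\[\Pr(\mathcal E)\le(2K/n)^kZ'/Z.\]

To bound $Z'$, interpolate the weights linearly from the original system at $\tau=0$ to the relaxed one at $\tau=1$. There is a constant $\tau_0\in(0,1)$ such that the system is balanced and $(2K,\ep_1)$-regular for all complex $|\tau|\le\tau_0$. Only injective placements contribute to $\Phi_\xi(1)$. In each of them, at most $2k$ vertices are among the $v_j$ or are placed at some $x_j$. Thus $\Phi_\xi(1)$ is a polynomial in $\tau$ of degree at most $m=2(\De+1)k$.

For $\xi\in I$ this polynomial has no zeros in $|\tau|\le\tau_0$, by Lemma~\ref{l:zero}. Factoring it shows that its modulus at $\tau=1$ is at most $(1+1/\tau_0)^m$ times its positive value at $\tau=0$. The polynomial $\E[\mathbf 1_{\xi\notin I}\Phi_\xi(1)]$ has modulus at most $e^{-30\om n}\le Z$ on $|\tau|\le\tau_0$, and hence at most $\tau_0^{-m}Z$ at $\tau=1$. With~\eqref{e:box2} we obtain $Z'\le3(1+1/\tau_0)^mZ$, which proves (b).

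\medskip\noindent\emph{Part (c).}
If $\eta<e^{-\om n}$, average the weights of independent uniform bijections. Each weight is at most $e^{O(n)}Z$, so $e^{O(n)}/\eta^2$ samples suffice, and this is polynomial in $1/\eta$.

Suppose that $\eta\ge e^{-\om n}$. By~\eqref{e:box2} it is enough to approximate the integral over $I$. Lemma~\ref{l:zero} holds for complex $\xi$ with $|\xi_i-1|\le2\theta$, so $\log\Phi_\xi(1)$ is $O(n)$-Lipschitz on $I$. So is the logarithm of the density of $\xi$. A Riemann sum over $O(n/\eta)^r$ points therefore has relative error at most $\eta/10$. At each point we need $\log\Phi_\xi(1)$ to within $\eta/10$. Cauchy's estimate and Lemma~\ref{l:zero} give $|c_L|\le21\om n(4/5)^L$, so we need only $f(0)=Nw_0$ and the coefficients $c_L$ with $L\le L_0=\lceil10\log(n/\eta)\rceil$. We have $2L_0\le N$ if $\ep_1$ is small.

First we estimate kernels. Given $x_1,\dots,x_k$ and $\sigma\in(0,1)$, we claim that $w_k(x_1,\dots,x_k)/(k!\,C_1^k)$ can be found to within $\sigma$ in time polynomial in $n$, $k$ and $1/\sigma$. By Lemma~\ref{l:kernel} we may replace $W$ by $W_M$ with $M=\lceil\log(2/\sigma)\rceil$, and we can list its terms. Each term of $W_M(\xi(1+h))$ has the form $\E[g(y)\prod_{j\le m}(1+h_{y_j})]$. Here $m\le M$, the $y_j$ are independent and uniform in specified classes, and $g$ is bounded by $e^{O(M)}$ and computable in polynomial time. Its derivative at zero is a sum over the $k!\binom mk$ injections $\iota:[k]\to[m]$. The summand is the probability that $y_{\iota(j)}=x_j$ for all $j$, which is at most $(K/n)^k$, times the conditional expectation of $g$. After multiplication by $N^{k-1}/k!$, this sum is the expectation of a variable bounded by $e^{O(M)}$, which we can sample by choosing $\iota$ and the other $y_j$ at random. Hoeffding's inequality proves the claim.

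Now fix $\ell\le L\le L_0$, and regard the terms of rank $\ell$ in~\eqref{e:coef} as a sum over diagrams with cyclic orders, sharing each term equally among its orders. Choose a uniform element of the set counted in~\eqref{e:code}. By decoding and encoding again, test whether it is the code of such a diagram, and output zero if it is not. Otherwise choose the positions of the blocks of $Q$ at random and output the corresponding summand, multiplied by the size of the set. This is an unbiased estimator of the contribution of rank $\ell$ to $c_L$. It is a product of at most $L$ normalized kernel values, each of modulus at most one, and a known factor of modulus at most
\[N(18C_1)^L(2\ell/N)^\ell\le Ne^{O(L_0)}=(n/\eta)^{O(1)}.\]
So polynomially many samples, with kernels estimated to inverse polynomial accuracy, give each contribution to within $\eta/(100L_0^2)$. There are polynomially many estimates in total, and repetition makes them all accurate with probability at least $3/4$.
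\end{proof}

\section{Concluding remarks}\label{s:rem}

We have treated the number of classes, the maximum degree and the density as constants. There are blow-up lemmas for patterns of growing degree and for sparse hosts, and it would be interesting to know which of them have counting versions. Our sampler takes time polynomial in $1/\eta$, and we do not know whether this can be reduced to a polynomial in $\log(1/\eta)$, or whether the exponent of $n$ can be made an absolute constant.

The counting algorithm uses randomness to estimate densities in $G$ of graphs with logarithmically many vertices. Computing these by exhaustive search takes quasi-polynomial time. We expect that the randomness can be removed at a smaller cost.

\begin{conj}
Under the hypotheses of Theorem~\ref{t:main}, with $\ep$ sufficiently small, there is a deterministic algorithm that approximates the number of embeddings to within a factor $e^{\pm\eta}$ in time polynomial in $n$ and $1/\eta$.
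\end{conj}

\begin{thebibliography}{KKOT19}
\small
\bibitem[ABKN25]{ABKN25} P. Allen, J. B\"ottcher, Y. Kohayakawa and M. Neve. Robustness of the Sauer--Spencer theorem. arXiv:2507.03676.
\bibitem[AK00]{AK00} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237 (2000).
\bibitem[Bar16]{Bar16} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem[BS16]{BS16} A. Barvinok and P. Sober\'on. Computing the partition function for graph homomorphisms with multiplicities. \emph{J. Combin. Theory Ser. A} 137 (2016).
\bibitem[DFJ98]{DFJ98} M. Dyer, A. Frieze and M. Jerrum. Approximately counting Hamilton paths and cycles in dense graphs. \emph{SIAM J. Comput.} 27 (1998).
\bibitem[EMM23]{EMM23} S. Eberhard, F. Manners and R. Mrazovi\'c. Transversals in quasirandom latin squares. \emph{Proc. London Math. Soc.} 127 (2023).
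\bibitem[FK14]{FK14} M. F\"urer and S. Kasiviswanathan. Approximately counting embeddings into random graphs. \emph{Combin. Probab. Comput.} 23 (2014). arXiv:0806.2287.
\bibitem[FV17]{FV17} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem[GG81]{GG81} C. Godsil and I. Gutman. On the matching polynomial of a graph. In \emph{Algebraic Methods in Graph Theory}, North-Holland, 1981.
\bibitem[HPR20]{HPR20} T. Helmuth, W. Perkins and G. Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem[JKP20]{JKP20} M. Jenssen, P. Keevash and W. Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.} 49 (2020).
\bibitem[JS89]{JS89} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18 (1989).
\bibitem[JSV04]{JSV04} M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51 (2004).
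\bibitem[JVV86]{JVV86} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43 (1986).
\bibitem[KKOT19]{KKOT19} J. Kim, D. K\"uhn, D. Osthus and M. Tyomkyn. A blow-up lemma for approximate decompositions. \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem[KP86]{KP86} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986).
\bibitem[KSS97]{KSS97} J. Koml\'os, G. S\'ark\"ozy and E. Szemer\'edi. Blow-up lemma. \emph{Combinatorica} 17 (1997).
\bibitem[KSS98]{KSS98} J. Koml\'os, G. S\'ark\"ozy and E. Szemer\'edi. An algorithmic version of the blow-up lemma. \emph{Random Structures Algorithms} 12 (1998).
\bibitem[NP24]{NP24} R. Nenadov and H. T. Pham. Spread blow-up lemma with an application to perturbed random graphs. arXiv:2410.06132.
\bibitem[PSSS22]{PSSS22} H. T. Pham, A. Sah, M. Sawhney and M. Simkin. A toolkit for robust thresholds. arXiv:2210.03064.
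\bibitem[RR99]{RR99} V. R\"odl and A. Ruci\'nski. Perfect matchings in $\ep$-regular graphs and the blow-up lemma. \emph{Combinatorica} 19 (1999).
\end{thebibliography}

\end{document}
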